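\documentclass[10pt,a4paper]{amsart}
\usepackage{mathtools,amssymb,mathrsfs,bm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Sbb}{\mathbb S}
\newcommand{\Abb}{\mathbb A}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Leb}{\mathscr L}
\newcommand{\Crm}{\mathrm C}
\newcommand{\Lrm}{\mathrm L}
\newcommand{\Wrm}{\mathrm W}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}
\newcommand{\Ihom}{I^{\mathrm{hom}}}
\renewcommand{\phi}{\varphi}
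\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Two-scale Young measures and convex homogenization]{Short proofs for generalized two-scale Young measures and convex homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two results of Arroyo-Rabasa and Diermeier: the representation theorem for generalized two-scale Young measures, and the lower bound for the homogenization of convex integrals of measures under a linear PDE constraint. Both are read off from one weak-$*$ limit in homogeneous coordinates. The lower bound follows from a single application of Jensen's inequality with the Fej\'er kernel, with no distinction between regular and singular points and no theorem of Reshetnyak type. The matching upper bound, which is part of their statement but not of their proof, is false in general. We prove it for coercive integrands and operators of constant rank.
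\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A weak limit does not determine the limits of nonlinear functions of a sequence. Young~\cite{Y} recovered these limits from the asymptotic distribution of the values of the sequence. Two kinds of information are still lost in this way. The \emph{first} is the mass that concentrates on small sets, which DiPerna \& Majda~\cite{DM} and Alibert \& Bouchitt\'e~\cite{AB} retain by adding points at infinity to the target. The \emph{second} is the correlation with a periodic background, which Pedregal~\cite{P} retains by adding the variable $x/\eps$.

Arroyo-Rabasa \& Diermeier~\cite{AD} treat both effects at once. Their introduction states two theorems: a representation theorem~\cite[Theorem~1.2]{AD} and an application to homogenization~\cite[Theorem~1.3]{AD}. We prove the first in full. The second is false as printed. We prove the inequality that their argument addresses, identify hypotheses under which equality holds, and show by examples that none of these hypotheses can be omitted.

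\subsection{Main results}

Throughout, $\Omega\subset\R^d$ is open and bounded, $Z=\R^d/\Zbb^d$, and $E,F$ are finite-dimensional euclidean spaces. The unit sphere of $E$ is $\Sbb_E$, and $\eps$ runs through an arbitrary sequence of positive numbers tending to zero. We write the Lebesgue decomposition of a finite measure $\mu\in\M(\Omega;E)=\Crm_0(\Omega;E)^*$ as $\mu=\mu^{ac}\Leb^d+\mu_s|\mu^s|$.

The \emph{recession function} of a continuous $f:\Omega\times Z\times E\to\R$ is
\begin{equation}\label{eq:rec}
f^\infty(x,\xi,z)\coloneqq\lim_{\substack{(x',\xi',z')\to(x,\xi,z)\\ s\to\infty}}\frac{f(x',\xi',sz')}{s},
\end{equation}
at those points of $\cl\Omega\times Z\times E$ where the limit exists in $\R$. The corresponding lower limit is denoted by $f_\#$. If $f^\infty$ exists on $\Omega\times Z\times E$, we define the measure
\[
f_\eps(\mu)\coloneqq f(x,x/\eps,\mu^{ac}(x))\,\Leb^d+f^\infty(x,x/\eps,\mu_s(x))\,|\mu^s|\qquad\text{on }\Omega.
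\]

\subsubsection{Representation of limits}

\begin{definition}[two-scale* Young measure, \cite{AD}]
A two-scale* Young measure $(\nu,\lambda,\rho,\nu^\infty)$ consists of a finite positive measure $\lambda$ on $\cl\Omega$ and weak-$*$ measurable families of probability measures $\nu_{x,\xi}$ on $E$, $\rho_x$ on $Z$ and $\nu^\infty_{x,\xi}$ on $\Sbb_E$, such that $\int_\Omega\int_Z\int_E|z|\dd\nu_{x,\xi}\dd\xi\dd x<\infty$.
\end{definition}

\begin{theorem}[representation]\label{thm:rep}
Let $(\mu_\eps)$ be bounded in $\M(\Omega;E)$. There are a subsequence and a two-scale* Young measure with the following property. If $f:\Omega\times Z\times E\to\R$ is continuous and $f^\infty$ exists on $\cl\Omega\times Z\times E$, then $f_\eps(\mu_\eps)\wstar\mu_f$ in $\M(\cl\Omega)$, where
\begin{align*}
\mu_f(\omega)={}&\int_{\omega\cap\Omega}\int_Z\int_E f(x,\xi,z)\dd\nu_{x,\xi}(z)\dd\xi\dd x\\
&+\int_\omega\int_Z\int_{\Sbb_E}f^\infty(x,\xi,z)\dd\nu^\infty_{x,\xi}(z)\dd\rho_x(\xi)\dd\lambda(x)
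\end{align*}
for every Borel set $\omega\subset\cl\Omega$.
\end{theorem}

This is \cite[Theorem~1.2]{AD}, with the formula written as in \cite[Section~3]{AD}. We do not assume that $f$ extends continuously to $x\in\partial\Omega$.

\subsubsection{Application to homogenization}

Let $\A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha$, with $k\ge1$ and $A_\alpha:E\to F$ linear, and let $\Abb(\eta)=\sum_{|\alpha|=k}\eta^\alpha A_\alpha$ be its symbol. A measure $\mu$ is \emph{$\A$-free} if $\A\mu=0$ in $\Omega$. Fix $1<p<d/(d-1)$. As in~\cite{AD}, a sequence $(\mu_\eps)$ is \emph{asymptotically $\A$-free} if $\A\mu_\eps\to0$ in $\Wrm^{-k,p}(\Omega)$.

By a \emph{convex integrand} we mean a continuous $f:\Omega\times Z\times E\to\R$ that is convex in $z$, satisfies $|f|\le M(1+|z|)$, and has a recession function on $\Omega\times Z\times E$. The last requirement is needed to define the energy
\[
I^\eps(\mu)\coloneqq f_\eps(\mu)(\Omega).
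\]
Let $\Wcal$ be the space of all $w\in\Crm^\infty(Z;E)$ with $\A w=0$ and $\int_Zw=0$, and set
\[
f_{*\A}(x,z)\coloneqq\inf_{w\in\Wcal}\int_Zf(x,\xi,z+w(\xi))\dd\xi .
\]
This function is convex in $z$, so $(f_{*\A})^\infty(x,z)\coloneqq\lim_{s\to\infty}f_{*\A}(x,sz)/s$ exists in $[-\infty,\infty)$. It agrees with the joint limit~\eqref{eq:rec} whenever that exists. We consider two functionals with values in $[-\infty,\infty)$:
\begin{align*}
\Ihom(\mu)&\coloneqq\int_\Omega f_{*\A}(x,\mu^{ac})\dd x+\int_\Omega(f_{*\A})^\infty(x,\mu_s)\dd|\mu^s|,\\
J(\mu)&\coloneqq\int_\Omega f_{*\A}(x,\mu^{ac})\dd x+\int_\Omega(f^\infty)_{*\A}(x,\mu_s)\dd|\mu^s|.
\end{align*}
The following condition prevents negative energy from escaping to the boundary:
\begin{equation}\label{eq:B}
f_\#\ge0\quad\text{on }\partial\Omega\times Z\times E.
\end{equation}
It holds, for instance, when $f$ is bounded below.

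\begin{theorem}[lower bound]\label{thm:low}
Let $f$ be a convex integrand, and let $\mu_\eps\wstar\mu$ in $\M(\Omega;E)$ be an asymptotically $\A$-free sequence. Assume either~\eqref{eq:B} or that $(|\mu_\eps|)$ is tight in $\Omega$. Then
\[
\liminf_{\eps\to0}I^\eps(\mu_\eps)\ge J(\mu)\ge\Ihom(\mu).
\]
\end{theorem}

No rank condition and no coercivity are required. Theorem~1.3 of~\cite{AD} asserts that $\Ihom$ \emph{equals} the $\Gamma$-$\liminf$ of $I^\eps$ along $\A$-free sequences, but its proof in \cite[Section~6.2]{AD} concerns only the lower bound. Equality already fails for $\A=\partial_2$ in the plane (Example~\ref{ex:rank}). Here is a correct version.

\begin{theorem}[$\Gamma$-limit]\label{thm:up}
Let $f$ be a convex integrand satisfying~\eqref{eq:B}, and let $\mu\in\M(\Omega;E)$ be $\A$-free.
\begin{enumerate}[\rm(i)]
\item For every $\A$,
\[
J(\mu)=\inf\Big\{\liminf_{\eps\to0}I^\eps(\mu_\eps):\ \mu_\eps\wstar\mu,\ (\mu_\eps)\text{ asymptotically $\A$-free}\Big\},
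\]
and the same holds with $\limsup$ in place of $\liminf$.
\item If the rank of $\Abb(\eta)$ is constant for $\eta\ne0$, these infima may be restricted to sequences of $\A$-free measures.
\item If $f\ge|z|/C-C$ for some $C>0$, then $J=\Ihom$.
\end{enumerate}
\end{theorem}

Thus the identity stated in~\cite{AD} holds for coercive convex integrands and operators of constant rank, on every bounded open set.

\subsubsection{Comparison with earlier arguments}

Sections~\ref{sec:pre}--\ref{sec:hom} replace the proofs in~\cite{AD}. Section~\ref{sec:up} and the Appendix have no counterpart there.

We regard an integrand as a $1$-homogeneous function of the pair $(\Leb^d,\mu)$, following Goffman \& Serrin~\cite{GS}. Dal Maso, DeSimone, Mora \& Morini~\cite[Section~4]{DDMM} used these coordinates for one-scale Young measures, and our proof of Theorem~\ref{thm:rep} adapts their idea of removing the part at infinity \emph{before} disintegrating. In \cite[Lemma~3.5]{AD} the order is the opposite, which leads to Lebesgue decompositions at both scales and to the renormalization and reassembly of four pieces. None of this is needed here.

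For gradients, convex homogenization with linear growth goes back to Bouchitt\'e~\cite{B}. Amar~\cite{A} and Ferreira \& Fonseca~\cite{FF} approached it through two-scale convergence of measures; see also the recent work of Francfort \& Giacomini~\cite{FG}, whose lower bound rests on Reshetnyak's semicontinuity theorem. Matias, Morandotti \& Santos~\cite{MMS} treat non-convex integrands for first-order operators of constant rank. For general $\A$, the proof in~\cite{AD} combines five Jensen-type inequalities, according to whether $x$ and $\xi$ are regular or singular \cite[Propositions~6.1--6.3]{AD}. It also uses the continuity of integral functionals under area-strict convergence~\cite{KR}.

From~\cite{AD} we keep the oscillating test functions and the idea of smoothing in the cell variable. The simplification is to smooth the Lebesgue component together with the field, and to apply Jensen's inequality \emph{before} the smoothing is removed. The five inequalities then become one (Proposition~\ref{prop:J}), and the continuity theorem is replaced by the pointwise convergence of Fej\'er means.

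\section{Preliminaries and notation}\label{sec:pre}

\subsection{Measure theory}

We use three textbook facts. For the first two, see \cite[Proposition~1.62 and Theorem~2.28]{AFP}.

\emph{Portmanteau theorem.} Let $\Gamma_j\wstar\Gamma$ be positive measures on a compact metric space, and let $g$ be bounded and Borel. If $g$ is lower semicontinuous, then $\liminf\int g\dd\Gamma_j\ge\int g\dd\Gamma$. If $g$ is continuous at $\Gamma$-almost every point, then $\int g\dd\Gamma_j\to\int g\dd\Gamma$.

\emph{Disintegration.} Let $X,Y$ be Borel subsets of euclidean spaces. A finite positive measure on $X\times Y$ with first marginal $\kappa$ has the form $\kappa\otimes\gamma_x$ for a weak-$*$ measurable family of probability measures $\gamma_x$ on $Y$.

\emph{Riemann--Lebesgue lemma.} For every $\Psi\in\Crm(\cl\Omega\times Z)$,
\begin{equation}\label{eq:RL}
\int_\Omega\Psi(x,x/\eps)\dd x\to\int_\Omega\int_Z\Psi(x,\xi)\dd\xi\dd x .
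\end{equation}

\subsection{Integrands}

We write $q=(t,z)$ for points of $\R\times E$, and set
\[
|q|\coloneqq|t|+|z|,\qquad H\coloneqq[0,\infty)\times E,\qquad\Sigma\coloneqq\{q\in H:|q|=1\}.
\]
For a continuous $f$ with $|f|\le M(1+|z|)$, define on $\cl\Omega\times Z\times H$
\[
\hat f(x,\xi,t,z)\coloneqq\liminf_{\substack{(x',\xi',t',z')\to(x,\xi,t,z)\\ x'\in\Omega,\ t'>0}}t'f(x',\xi',z'/t').
\]
This function is lower semicontinuous and positively $1$-homogeneous in $q$, and $|\hat f|\le M|q|$. It is continuous wherever the lower limit is a limit. In particular:
\begin{itemize}
\item at points with $x\in\Omega$ and $t>0$, it equals $tf(x,\xi,z/t)$ and is continuous;
\item at points with $t=0$, it equals $f_\#(x,\xi,z)$, and it is continuous if $f^\infty(x,\xi,z)$ exists.
\end{itemize}

Suppose that $f^\infty$ exists on $\Omega\times Z\times E$. If $(\Leb^d,\mu)=q\kappa$ on $\Omega$, with $\kappa$ a finite positive measure and $q\in\Lrm^1_\kappa(\Omega;H)$, then
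\begin{equation}\label{eq:GS}
f_\eps(\mu)=\hat f(x,x/\eps,q(x))\,\kappa .
\end{equation}
Indeed, the right-hand side does not depend on $\kappa$ by homogeneity, and the choice $\kappa=\Leb^d+|\mu^s|$ gives the left-hand side.

If $f$ is a convex integrand and $x\in\Omega$, then $\hat f(x,\xi,\cdot)$ is convex on $\{t>0\}$, and hence on $H$ by continuity. Being homogeneous, it is subadditive, and it satisfies Jensen's inequality with respect to every finite positive measure.

\section{Generalized two-scale Young measures}\label{sec:YM}

\subsection{Construction}\label{sec:lift}

Let $(\mu_\eps)$ be bounded in $\M(\Omega;E)$. Write $(\Leb^d,\mu_\eps)=q_\eps\kappa_\eps$, with $\kappa_\eps\coloneqq\Leb^d+|\mu_\eps|$ and $q_\eps:\Omega\to\Sigma$. Let $\Gamma_\eps$ be the image of $\kappa_\eps$ under
\[
x\mapsto(x,x/\eps,q_\eps(x))\in K\coloneqq\cl\Omega\times Z\times\Sigma .
\]
Since $K$ is compact, $\Gamma_\eps\wstar\Gamma$ along a subsequence. For $\Psi\in\Crm(\cl\Omega\times Z)$ we then have
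\begin{equation}\label{eq:mom}
\int_K\Psi(x,\xi)\,q\dd\Gamma=\lim_{\eps\to0}\int_\Omega\Psi(x,x/\eps)\dd(\Leb^d,\mu_\eps).
\end{equation}
By~\eqref{eq:RL}, the first component of this identity says that
\begin{equation}\label{eq:marg}
\text{the $(x,\xi)$-marginal of $t\,\Gamma$ is Lebesgue measure on $\Omega\times Z$.}
\end{equation}
In particular,
\begin{equation}\label{eq:null}
\Gamma(\{x\in\partial\Omega,\ t>0\})=0 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:rep}}

\emph{Step 1. The Young measure.} Push the measure $t\,\Gamma$ forward by the map $(x,\xi,t,z)\mapsto(x,\xi,z/t)$, defined for $t>0$. By~\eqref{eq:marg}, the image disintegrates as $\mathrm dx\otimes\mathrm d\xi\otimes\nu_{x,\xi}$. Its first moment is $\int_{\{t>0\}}|z|\dd\Gamma<\infty$. The restriction of $\Gamma$ to $\{t=0\}$ is a finite measure on $\cl\Omega\times Z\times\Sbb_E$. Disintegrating it twice, we write it as $\lambda\otimes\rho_x\otimes\nu^\infty_{x,\xi}$.

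\emph{Step 2. The limit.} Let $f$ be as in the theorem. The limit~\eqref{eq:rec} exists at $z=0$, and $\cl\Omega\times Z$ is compact. Hence there are $C,r,s_0>0$ such that $|f(x,\xi,sz)|\le Cs$ whenever $|z|\le r$ and $s\ge s_0$. So $f$ has linear growth, and $\hat f$ is bounded on $K$. By~\eqref{eq:null}, $\hat f$ is continuous at $\Gamma$-almost every point. For $\phi\in\Crm(\cl\Omega)$, identity~\eqref{eq:GS} and the portmanteau theorem give
\[
\int\phi\dd f_\eps(\mu_\eps)=\int_K\phi\hat f\dd\Gamma_\eps\to\int_{\{t>0\}}\phi\,f(x,\xi,z/t)\,t\dd\Gamma+\int_{\{t=0\}}\phi\,f^\infty(x,\xi,z)\dd\Gamma .
\]
By Step~1, the right-hand side is $\int\phi\dd\mu_f$. \qed

\section{Convex homogenization}\label{sec:hom}

\subsection{The cell problem}

Let $f$ be a convex integrand. For $(x,q)\in\Omega\times H$ put
\[
G(x,q)\coloneqq\inf_{w\in\Wcal}\int_Z\hat f\big(x,\xi,q+(0,w(\xi))\big)\dd\xi\;\le\;M|q| .
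\]
Then $G(x,1,z)=f_{*\A}(x,z)$, $G(x,0,z)=(f^\infty)_{*\A}(x,z)$, and $G(x,sq)=sG(x,q)$ for $s>0$. As an infimum of continuous functions, $G$ is upper semicontinuous. Therefore
\begin{equation}\label{eq:usc}
(f_{*\A})^\infty(x,z)=\lim_{t\downarrow0}G(x,t,z)\le G(x,0,z),
\end{equation}
which proves $J\ge\Ihom$. Moreover,
\begin{equation}\label{eq:J}
J(\mu)=\int_\Omega G(x,q(x))\dd\kappa\qquad\text{whenever }(\Leb^d,\mu)=q\kappa .
\end{equation}
If $G(\cdot,0)\equiv0$, this follows from homogeneity just as~\eqref{eq:GS} does. Otherwise, some $w\in\Wcal$ satisfies $\int_Zf^\infty(x,\xi,w)\dd\xi<0$ for all $x$ in a nonempty open set. The competitors $sw$, $s\to\infty$, give $f_{*\A}(x,\cdot)\equiv-\infty$ on that set, so both sides of~\eqref{eq:J} equal $-\infty$.

\subsection{A Jensen-type inequality}

Let $e_n(\xi)\coloneqq\exp(2\pi\ii\,n\cdot\xi)$ for $n\in\Zbb^d$. Kernels of symbols are taken in the complexification of $E$.

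\begin{proposition}\label{prop:J}
Let $\gamma$ be a probability measure on $Z\times\Sigma$ whose coefficients $c_n\coloneqq\int e_{-n}(\xi)\,q\dd\gamma(\xi,q)$ satisfy
\begin{equation}\label{eq:coef}
c_n\in\{0\}\times\ker\Abb(n)\qquad\text{for all }n\ne0 .
\end{equation}
Then $G(x,c_0)\le\int\hat f(x,\xi,q)\dd\gamma(\xi,q)$ for every $x\in\Omega$.
\end{proposition}

\begin{proof}
Let $\Phi_N=\sum_na_{N,n}e_n$ be the product of $d$ one-dimensional Fej\'er kernels. It is a non-negative trigonometric polynomial with $a_{N,0}=1$. The $H$-valued trigonometric polynomial
\[
V(\zeta)\coloneqq\int\Phi_N(\zeta-\xi)\,q\dd\gamma(\xi,q)=\sum_na_{N,n}\,c_n\,e_n(\zeta)
\]
has the form $c_0+(0,w)$ with $w\in\Wcal$, by~\eqref{eq:coef}. The definition of $G$, Jensen's inequality and Fubini's theorem give
\[
G(x,c_0)\le\int_Z\hat f(x,\zeta,V(\zeta))\dd\zeta\le\int\Big(\int_Z\Phi_N(\zeta-\xi)\,\hat f(x,\zeta,q)\dd\zeta\Big)\dd\gamma(\xi,q).
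\]
The inner integral is a Fej\'er mean of the continuous function $\hat f(x,\cdot,q)$. It is bounded by $M$ and tends to $\hat f(x,\xi,q)$ as $N\to\infty$. We conclude by dominated convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}

The sequence $(\mu_\eps)$ is bounded, by the uniform boundedness principle. Pass to a subsequence that realizes the lower limit and along which $\Gamma_\eps\wstar\Gamma$, as in Section~\ref{sec:lift}. Disintegrate the restriction of $\Gamma$ to $\Omega\times(Z\times\Sigma)$ as $\kappa\otimes\gamma_x$, and let $c_n(x)=(t_n(x),z_n(x))$ be the coefficients of $\gamma_x$.

\emph{Step 1. The coefficients.} By~\eqref{eq:mom}, for every $\phi\in\Crm_c^\infty(\Omega)$,
\[
\int_\Omega\phi\,c_n\dd\kappa=\lim_{\eps\to0}\int_\Omega\phi(x)\,e_{-n}(x/\eps)\dd(\Leb^d,\mu_\eps).
\]
Thus $c_0\kappa=(\Leb^d,\mu)$, and $t_n\kappa=0$ for $n\ne0$ by~\eqref{eq:RL}. The functions $\psi_\eps(x)\coloneqq\eps^k\phi(x)e_{-n}(x/\eps)$ are bounded in $\Crm^k$. For $|\alpha|=k$ they satisfy, uniformly in $x$,
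\[
\partial^\alpha\psi_\eps(x)=(-2\pi\ii)^kn^\alpha\phi(x)e_{-n}(x/\eps)+O(\eps).
\]
Consequently
\[
0=\lim_{\eps\to0}\langle\A\mu_\eps,\psi_\eps\rangle=(2\pi\ii)^k\int_\Omega\phi\,\Abb(n)z_n\dd\kappa .
\]
Since $\phi$ is arbitrary and $\Zbb^d$ is countable, $\gamma_x$ satisfies~\eqref{eq:coef} for $\kappa$-almost every $x$.

\emph{Step 2. Conclusion.} The integral of $\hat f$ with respect to $\Gamma$ over $\{x\in\partial\Omega\}$ is non-negative. Under~\eqref{eq:B} this follows from~\eqref{eq:null}, and in the tight case the set is $\Gamma$-null. The lower semicontinuity of $\hat f$, Proposition~\ref{prop:J} and~\eqref{eq:J} now yield
\begin{align*}
\lim_{\eps\to0}I^\eps(\mu_\eps)=\lim_{\eps\to0}\int_K\hat f\dd\Gamma_\eps
&\ge\int_\Omega\int\hat f(x,\xi,q)\dd\gamma_x(\xi,q)\dd\kappa(x)\\
&\ge\int_\Omega G(x,c_0(x))\dd\kappa(x)=J(\mu).
\end{align*}
Together with~\eqref{eq:usc}, this proves the theorem. \qed

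\section{Recovery sequences}\label{sec:up}

We use the standard combination of periodic correctors, a cut-off, and the projection of Fonseca \& M\"uller~\cite{FM}. The cut-off leaves $\mu$ unchanged near $\partial\Omega$, so no regularity of $\Omega$ is needed.

\subsection{Cutting off \texorpdfstring{$\A$}{A}-free measures}

\begin{lemma}\label{lem:cut}
Let $a\in\Crm^\infty_c(\Omega)$, and let $\tau_j\wstar0$ in $\M(\Omega;E)$ with $\A\tau_j=0$ near $\supp a$. Then $\A(a\tau_j)\to0$ in $\Wrm^{-k,p}(\R^d)$.
\end{lemma}

\begin{proof}
Let $\A^*$ be the formal adjoint. For $\psi\in\Crm_c^\infty(\R^d;F)$,
\[
\langle\A(a\tau_j),\psi\rangle=\int\big(a\A^*\psi-\A^*(a\psi)\big)\cdot\mathrm d\tau_j .
\]
The integrand is supported in $\supp a$ and involves only derivatives of $\psi$ of order at most $k-1$. The conjugate exponent satisfies $p'>d$. By the theorems of Morrey and Arzel\`a--Ascoli, the integrands with $\|\psi\|_{\Wrm^{k,p'}}\le1$ therefore form a relatively compact subset of $\Crm_0(\Omega;E)$. On such a set $\tau_j\to0$ uniformly.
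\end{proof}

\subsection{Proof of Theorem~\ref{thm:up}}

Fix a real number $\ell>J(\mu)$. In view of Theorem~\ref{thm:low}, for (i) and (ii) it suffices to find an admissible sequence with $\limsup I^\eps(\mu_\eps)\le\ell$. Write $(\Leb^d,\mu)=q\kappa$, with $\kappa\coloneqq\Leb^d+|\mu|$ and $q:\Omega\to\Sigma$ Borel. Measures on $\Omega$ are extended by zero.

\emph{Step 1. Correctors.} Let $(w_i)$ be dense in $\Wcal$ for the uniform norm. As $m\to\infty$,
\[
\min_{i\le m}\int_Z\hat f\big(x,\xi,q(x)+(0,w_i(\xi))\big)\dd\xi\;\downarrow\;G(x,q(x)).
\]
By~\eqref{eq:J} and monotone convergence, there is a finite Borel partition $(S_i)$ of $\Omega$ such that the bounded map
\[
P(x,\xi)\coloneqq q(x)+(0,w_i(\xi)),\qquad x\in S_i,
\]
satisfies $\int_\Omega\int_Z\hat f(x,\xi,P)\dd\xi\dd\kappa<\ell$. Choose $\chi\in\Crm_c^\infty(\Omega;[0,1])$ with
\begin{equation}\label{eq:chi}
M\int_\Omega(1-\chi)\dd\kappa+\int_\Omega\int_Z\chi(x)\hat f(x,\xi,P(x,\xi))\dd\xi\dd\kappa<\ell .
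\end{equation}

\emph{Step 2. The energy.} Let $\theta_r$ be a standard mollifier, with $2r<\dist(\supp\chi,\partial\Omega)$. Set
\begin{gather*}
U_r(x,\xi)\coloneqq(\theta_r*\mu)(x)+\sum_i\big(\theta_r*(\kappa|_{S_i})\big)(x)\,w_i(\xi),\\
\mu_{r,\eps}\coloneqq(1-\chi)\mu+\chi(x)\,U_r(x,x/\eps)\,\Leb^d .
\end{gather*}
Since $(\Leb^d,\mu_{r,\eps})=(1-\chi)q\kappa+\chi\,(1,U_r(x,x/\eps))\Leb^d$, the subadditivity of $\hat f$ gives
\[
I^\eps(\mu_{r,\eps})\le M\int_\Omega(1-\chi)\dd\kappa+\int_\Omega\chi(x)\,f\big(x,x/\eps,U_r(x,x/\eps)\big)\dd x .
\]
For $x\in\supp\chi$ we have $(1,U_r(x,\xi))=\int\theta_r(x-y)P(y,\xi)\dd\kappa(y)$. By~\eqref{eq:RL} and Jensen's inequality, the limit of the last integral as $\eps\to0$ is at most
\[
\int_\Omega\int_Z\Big(\int_\Omega\theta_r(x-y)\,\chi(x)\hat f(x,\xi,P(y,\xi))\dd x\Big)\dd\xi\dd\kappa(y).
\]
As $r\to0$, this tends to the second term of~\eqref{eq:chi} by dominated convergence. Hence $\limsup_{\eps\to0}I^\eps(\mu_{r,\eps})<\ell$ for all small $r$.

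\emph{Step 3. The constraint.} With $a_{i,r}\coloneqq\chi\,(\theta_r*(\kappa|_{S_i}))$, the measures
\[
\mu_{r,\eps}-\mu=\chi\,(\theta_r*\mu-\mu)+\sum_ia_{i,r}\,w_i(\cdot/\eps)
\]
are supported in $\supp\chi$, and their mass is bounded independently of $r$ and $\eps$. The first term tends weakly-$*$ to zero as $r\to0$. For fixed $r$, the others do so as $\eps\to0$. By Lemma~\ref{lem:cut}, their images under $\A$ tend to zero in $\Wrm^{-k,p}(\R^d)$ in the same limits. Weak-$*$ convergence is metrizable on bounded sets. So if $r(\eps)\to0$ slowly enough, $\sigma_\eps\coloneqq\mu_{r(\eps),\eps}-\mu$ satisfies
\[
\sigma_\eps\wstar0,\qquad\A\sigma_\eps\to0\ \text{ in }\Wrm^{-k,p}(\R^d),\qquad\limsup_{\eps\to0}I^\eps(\mu+\sigma_\eps)\le\ell .
\]
This proves (i).

\emph{Step 4. Constant rank.} Place $\cl\Omega$ in the interior of a period cube of a flat torus $T$. The $\sigma_\eps$ are supported in a fixed compact subset of $\Omega$, so $\A\sigma_\eps\to0$ in $\Wrm^{-k,p}(T)$. We use the periodic Mikhlin theorem (see~\cite{G}): a Fourier multiplier that is smooth and $(-k)$-homogeneous on $\R^d\setminus\{0\}$, and is set to zero at the origin, maps $\Wrm^{-k,p}(T)$ boundedly into $\Lrm^p(T)$ for $1<p<\infty$.

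When the rank is constant, this applies to $(2\pi\ii)^{-k}\Abb(\eta)^\dagger$, where $\dagger$ denotes the Moore--Penrose inverse. The resulting operator $\mathcal R$ satisfies $\A\mathcal R\A=\A$, because $\Abb\Abb^\dagger\Abb=\Abb$. Thus $u_\eps\coloneqq\mathcal R\A\sigma_\eps\to0$ in $\Lrm^p$, and $\mu+\sigma_\eps-u_\eps\Leb^d$ is $\A$-free in $\Omega$. Since $f$ is $M$-Lipschitz in $z$, the correction changes the energy by at most $M\|u_\eps\|_{\Lrm^1(\Omega)}\to0$. This proves (ii).

\emph{Step 5. Coercivity.} Let $D\subset\Omega\times H$ be compact. Since $\hat f\ge|z|/C-Ct$, the infimum defining $G$ on $D$ may be restricted to a fixed $\Lrm^1$-bounded subset of $\Wcal$. By homogeneity and the uniform continuity of $\hat f$ on compact sets, there is a modulus of continuity $\omega$ such that
\[
|\hat f(x,\xi,q+v)-\hat f(x',\xi,q'+v)|\le(1+|v|)\,\omega(|x-x'|+|q-q'|)
\]
for all $(x,q),(x',q')\in D$, $\xi\in Z$ and $v\in\{0\}\times E$. So $G|_D$ is the infimum of a bounded equicontinuous family, and is continuous. Hence equality holds in~\eqref{eq:usc}, which proves (iii). \qed

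\appendix

\section{On the hypotheses of the homogenization theorem}

Each integrand below is continuous, convex in $z$ and of linear growth, as required in \cite[Theorem~1.3]{AD}.

\begin{example}[constant rank]\label{ex:rank}
Let $\Omega=(0,1)^2$, $E=\R$ and $\A=\partial_2$, and take the coercive integrand
\[
f(x,\xi,z)=|z-x_2\sin2\pi\xi_1|,\qquad f^\infty=|z| .
\]
The competitor $w(\xi)=x_2\sin2\pi\xi_1$ shows that $f_{*\A}(x,0)=0$, so $\Ihom(0)=J(0)=0$. If $\mu$ is $\A$-free, then $\mu^{ac}$ depends only on $x_1$. Since $\int_0^1|u-sx_2|\dd x_2\ge|s|/4$ for all $u,s\in\R$, every $\A$-free $\mu$ satisfies
\[
I^\eps(\mu)\ge\frac14\int_0^1|\sin(2\pi x_1/\eps)|\dd x_1\to\frac1{2\pi}.
\]
Thus the $\Gamma$-$\liminf$ along $\A$-free sequences is strictly larger than $\Ihom$ at $0$.
\end{example}

\begin{example}[boundary]
Let $\Omega=(0,1)^2$, $E=\R^2$, $\A=\operatorname{curl}$ and $f=z_2\cos2\pi\xi_1$. The elements of $\Wcal$ are gradients of periodic functions, so $f_{*\A}\equiv0$. The gradients $\mu_\eps$ of $\exp(-x_2/\eps)\cos(2\pi x_1/\eps)$ tend weakly-$*$ to zero, even as measures on $\cl\Omega$. However, $I^\eps(\mu_\eps)\to-1/2$. So the lower bound can fail if neither~\eqref{eq:B} nor tightness is assumed.
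\end{example}

In the last two examples $\Omega=(0,1)$ and $\A=0$, which is the case of gradients in one dimension.

\begin{example}[coercivity]
Let $g(s)=s$ for $s\ge0$ and $g(s)=-\log(1-s)$ for $s<0$. This function is convex. For $z\in\R^2$ put
\[
f(\xi,z)=\big(|z_1|+g(z_2\sin2\pi\xi)\big)^+,\qquad f^\infty(\xi,z)=|z_1|+(z_2\sin2\pi\xi)^+ .
\]
The competitors $w=(0,-s\sin2\pi\xi)$, $s\to\infty$, give $f_{*\A}\equiv0$, so $\Ihom\equiv0$. On the other hand, $(f^\infty)_{*\A}(z)\ge|z_1|$. By Theorem~\ref{thm:low}, the $\Gamma$-$\liminf$ at $(1,0)\,\delta_{1/2}$ is at least $1$.
\end{example}

\begin{example}[recession function]
Let $E=\R$, $b(\xi)=|\sin\pi\xi|^{-1/2}$ and $f(\xi,z)=(|z|-b(\xi))^+$, with $f(0,\cdot)=0$. The radial limit $\lim_{s\to\infty}f(\xi,sz)/s$ is $|z|$ for $\xi\ne0$ and $0$ for $\xi=0$. Hence convexity does not imply the existence of~\eqref{eq:rec}, contrary to \cite[Proposition~3.3]{AD}. Nor can the radial limit be used instead in $I^\eps$. The measures $s\eps\sum_{0<n\eps<1}\delta_{n\eps}\wstar s\Leb^1$ would then have zero energy, whereas $\Ihom(s\Leb^1)\ge s-\int_Zb>0$ for large $s$.
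\end{example}

\end{document}
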